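\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[utf8]{inputenc}

\newcommand{\D}{\mathscr{D}}
\newcommand{\Ox}{\mathscr{O}}
\newcommand{\x}{\mathfrak{x}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\V}{V}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Logarithmic forms and annihilation of powers}
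\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f=f_1\cdots f_r$ be strongly Euler-homogeneous, Saito-holonomic, and tame, but not necessarily reduced. Bath proved that the $\D_X[s_1,\dots,s_r]$-annihilator of $F^S=f_1^{s_1}\cdots f_r^{s_r}$ is generated by derivations. We give a short proof, which consists of a rank estimate for one matrix and a count of projective dimensions along one complex of logarithmic forms. It needs neither Walther's theorem for $r=1$, nor Gr\"obner degenerations, Rees algebras, or induction along the logarithmic strata. The same two ingredients show that the specialization map $\nabla_A$ is injective exactly when it is surjective.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a connected complex manifold of dimension $n\geq 1$, with sheaf of differential operators $\D_X$. Fix a nonzero holomorphic function $f$ and a factorization $f=f_1\cdots f_r$. The factors may be reducible or non-reduced and may have common components. Write $F=(f_1,\dots,f_r)$ and $S=(s_1,\dots,s_r)$. The Bernstein--Sato ideal of $F$ is built in two steps.
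\begin{enumerate}
\item Formal differentiation makes the free $\Ox_X[f^{-1},S]$-module on the symbol $F^S=\prod_k f_k^{s_k}$ into a $\D_X[S]$-module.
\item One sets $B_F=\mathbb{C}[S]\cap\big(\D_X[S]\cdot f+\ann_{\D_X[S]}F^S\big)$.
\end{enumerate}
The difficulty in studying $B_F$ is to find the annihilator. Some of its elements are evident: every logarithmic derivation $\delta$, that is, every vector field with $\delta\bullet f\in\Ox_X\cdot f$, contributes
\[
\psi_F(\delta)=\delta-\sum_{k=1}^r s_k\frac{\delta\bullet f_k}{f_k}.
\]
The main theorem of Bath's paper \cite{Bath} says that for a large class of divisors these suffice. The hypotheses are recalled in Definition \ref{def hypotheses}.

\begin{theorem}[Theorem 1.1 of \cite{Bath}]\label{thm main}
Suppose $f=f_1\cdots f_r$ is strongly Euler-homogeneous, Saito-holonomic, and tame. Then
\[
\ann_{\D_X[S]}F^S=\D_X[S]\cdot\{\psi_F(\delta)\mid \delta\in\Der_X(-\log f)\}.
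\]
\end{theorem}

In \cite{Walther}, Walther proved the case $r=1$ by showing that his Liouville ideal is prime and Cohen--Macaulay. Bath starts from that result and transfers it to several variables by a Gr\"obner degeneration over $\Ox_{X,\x}$. He then proves two primality statements by induction along the logarithmic strata, which requires control over multiplication of the $f_k$ by units. Finally he compares dimensions with a subalgebra of a multi-Rees algebra. The extension in \cite{BathZeroes} builds on this argument. For free divisors there is earlier work of Calder\'on-Moreno and Narv\'aez-Macarro \cite{CN} and of Maisonobe \cite{Maisonobe}.

Our proof goes as follows. Let $L$ be the ideal generated by the symbols of the $\psi_F(\delta)$ in $R=\Ox_{X,\x}[y_1,\dots,y_n,S]$. It suffices to show that $f$ is a nonzerodivisor on $R/L$. Saito-holonomicity and strong Euler-homogeneity give
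\[
\hgt L\geq n,\qquad \hgt\,(L,f)\geq n+1.
\]
Now multiply logarithmic forms by
\[
\omega=\sum_i y_i\,dx_i-\sum_k s_k\frac{df_k}{f_k}.
\]
The resulting complex ends in $R/L$, and $L$ kills all of its cohomology. Tameness and the first inequality then force $\pd_R R/L\leq n$. So the associated primes of $R/L$ have height at most $n$, and by the second inequality none of them contains $f$.

The ingredients have precedents. The first summand of $\omega$ is the differential of Walther's Liouville complex, which lives on the logarithmic forms killed by $df\wedge(-)$ and is a version of an approximation complex of Herzog, Simis, and Vasconcelos \cite{HSV}. The second summand was used for tame arrangements by Cohen, Denham, Falk, and Varchenko \cite{CDFV}, who likewise pass from a bound on projective dimension to the absence of embedded primes. Related complexes of $\D$-modules appear in \cite{BathSaito} and \cite{BathC3}, where they are treated by induction using local product structures. Contraction as a homotopy on logarithmic forms goes back at least to Solomon and Terao \cite{ST}, and our count of projective dimensions is the argument of the Peskine--Szpiro acyclicity lemma \cite{PS}. The height estimate is the usual dimension count for symmetric algebras \cite{HR}. For $r=1$, del Valle Rodr\'iguez \cite{dV} expresses the hypotheses through ranks of the matrix we use, and the Euler field gains one dimension in \cite{Maisonobe} and \cite{Bath} as it does here. The last step, from symbols to operators, is standard, cf.\ \cite{CN,Bath}.

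What we add is the choice of complex, with all logarithmic forms and both sets of variables, together with the observation that the two height bounds give everything else. We use no result of the papers just mentioned. Beyond basic analytic geometry and commutative algebra, the proof relies only on Saito's description of the logarithmic strata and on the Auslander--Buchsbaum formula.

Section 2 proves Theorem \ref{thm main}, and then records its algebraic version and its application to arrangements. Section 3 concerns the map $\nabla_A$ induced by $S\mapsto S+1$ between the specializations of $\D_{X,\x}[S]F^S$ at $A\in\mathbb{C}^r$ and at $A-1$. There we prove the following, which contains Theorems 1.6 and 1.7 of \cite{Bath}.

\begin{theorem}\label{thm nabla}
Under the hypotheses of Theorem \ref{thm main}, $\nabla_A$ is injective if and only if it is surjective.
\end{theorem}

In \cite{Bath} the ``if'' direction is obtained for reduced free divisors, by duality. The tame case can also be deduced from the later papers \cite{BathNote} and \cite{BVWZ}, so only the proof is offered as new.

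\section{The Annihilator of $F^S$}

Theorem \ref{thm main} can be checked on stalks. Fix $\x\in X$ and local coordinates $x_1,\dots,x_n$. We write $\Ox$, $\D$, $\Omega^p$, and $\Der(-\log f)$ for stalks at $\x$.

\subsection{Hypotheses on $f$}

For $\z\in X$, let $T_\z$ be the space of values at $\z$ of the germs in $\Der_{X,\z}(-\log f)$. The logarithmic $p$-forms are
\[
\Omega^p_X(\log f)=\{w\in f^{-1}\Omega^p_X\mid dw\in f^{-1}\Omega^{p+1}_X\}.
\]
Saito \cite[\S1 and \S3]{Saito} shows that $\Der_X(-\log f)$ is coherent, and that $X$ is partitioned into connected immersed submanifolds, the \emph{logarithmic strata}, such that the stratum through $\z$ has tangent space $T_\z$ there. These data depend only on the reduced divisor of $f$.

\begin{definition}\label{def hypotheses}
The function $f$ is:
\begin{enumerate}[(a)]
\item \emph{strongly Euler-homogeneous} if at each $\z\in\V(f)$ there are a unit $u$ and a germ of vector field $E$, vanishing at $\z$, with $E\bullet(uf)=uf$;
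\item \emph{Saito-holonomic} if the logarithmic stratification is locally finite;
\item \emph{tame} if every stalk of $\Omega^p_X(\log f)$ has projective dimension at most $p$, for all $p$.
\end{enumerate}
\end{definition}

In (a) we have $(E\bullet f)/f=1-(E\bullet u)/u$. So $E$ is logarithmic and
\begin{equation}\label{eqn euler}
E(\z)=0,\qquad \sum_k\frac{E\bullet f_k}{f_k}=\frac{E\bullet f}{f}\ \text{ takes the value $1$ at $\z$.}
\end{equation}
The points with $\dim T_\z\leq i$ make up the strata of dimension at most $i$. So (b) gives
\begin{equation}\label{eqn holonomic}
\dim\{\z\in X\mid \dim T_\z\leq i\}\leq i\qquad\text{for all $i\geq 0$.}
\end{equation}
We use (a) and (b) only through \eqref{eqn euler} and \eqref{eqn holonomic}. \emph{For the rest of the paper $f$ satisfies} (a), (b), \emph{and} (c).

The following elementary fact lets us treat all factorizations at once.

\begin{lemma}\label{lemma factors}
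Let $\Delta$ be a $\mathbb{C}$-linear derivation from $\Ox$ to a free $\Ox$-module $G$. If $\Delta f\in fG$, then $\Delta g\in gG$ for every $g$ dividing $f$.
\end{lemma}

\begin{proof}
The conclusion holds for units and passes to products, so let $g$ be irreducible. Write $f=g^mh$ with $m\geq1$ and $g\nmid h$. Since $\Delta f=mg^{m-1}h\,\Delta g+g^m\Delta h$ lies in $g^mG$, we get $h\,\Delta g\in gG$. As $g$ is prime and $G$ is free, $\Delta g\in gG$.
\end{proof}

In particular $(\delta\bullet f_k)/f_k$ is holomorphic for $\delta\in\Der(-\log f)$. Thus $\psi_F(\delta)$ lies in $\D[S]$, and it kills $F^S$ by the product rule.

\subsection{The height of the ideal of symbols}

Filter $\D[S]$ by \emph{total order}: functions have order $0$, while each $\partial_i$ and each $s_k$ has order $1$. The associated graded ring is the regular Noetherian ring
\[
R=\Ox[Y,S],\qquad Y=(y_1,\dots,y_n),
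\]
where $y_i$ is the symbol of $\partial_i$.

\begin{definition}
For $\delta\in\Der(-\log f)$, let
\[
\ell(\delta)=\sum_i(\delta\bullet x_i)\,y_i-\sum_k\frac{\delta\bullet f_k}{f_k}\,s_k
\]
be the symbol of $\psi_F(\delta)$. Let $L\subseteq R$ be the ideal generated by all the $\ell(\delta)$. It is denoted $\widetilde{L_{F,\x}}$ in \cite{Bath}.
\end{definition}

\begin{prop}\label{prop height}
Let $\q\subseteq R$ be a prime containing $L$. Then $\hgt\q\geq n$. If $f\in\q$, then $\hgt\q\geq n+1$.
\end{prop}

\begin{proof}
Choose generators $\delta_1,\dots,\delta_t$ of the sheaf $\Der_X(-\log f)$ near $\x$. Let $M$ be the $t\times(n+r)$ matrix of coefficients of the linear forms $\ell(\delta_j)$. Put $\p=\q\cap\Ox$, let $\kappa$ be the fraction field of $\Ox/\p$, and let $\rho$ be the rank of $M$ over $\kappa$. Let $Z$ be the analytic germ defined by $\p$ and let $d=\dim Z$, so that $\hgt\p=n-d$.

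The primes of $R$ lying over $\p$ correspond to the primes of $\kappa[Y,S]$, and the smallest is $\p R$. The one corresponding to $\q$ contains $\rho$ independent linear forms. Hence
\begin{equation}\label{eqn height}
\hgt\q\geq\hgt\p+\rho=n-d+\rho.
\end{equation}

The $(\rho+1)$-minors of $M$ lie in $\p$. Take a representative of $Z$ so small that they vanish on it, and that $f$ does too if $f\in\p$. Then $\rho\geq\rank M(\z)$ for all $\z\in Z$. By \eqref{eqn holonomic} we can choose $\z\in Z$ with $\dim T_\z\geq d$. Projection to the first $n$ coordinates maps the row space of $M(\z)$ onto $T_\z$, so $\rho\geq d$.

If $f\in\q$, then $f(\z)=0$. The field $E$ of \eqref{eqn euler} is an $\Ox_{X,\z}$-combination of the $\delta_j$. It therefore gives a vector in the row space of $M(\z)$ whose first $n$ entries vanish and whose last $r$ entries sum to $-1$. So the projection has a nonzero kernel, and $\rho\geq d+1$. Both claims now follow from \eqref{eqn height}.
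\end{proof}

\subsection{A complex of logarithmic forms}

It is convenient to clear denominators. Since $f\,d(\eta/f)=d\eta-\frac{df}{f}\wedge\eta$, multiplication by $f$ identifies $\Omega^p_{X,\x}(\log f)$ with
\[
W^p=\Big\{\eta\in\Omega^p\ \Big|\ \frac{df}{f}\wedge\eta\in\Omega^{p+1}\Big\}.
\]
For a vector field $\delta$ and a meromorphic $1$-form $\alpha$, the contraction $\iota_\delta$ satisfies
\begin{equation}\label{eqn contraction}
\iota_\delta(\alpha\wedge\eta)+\alpha\wedge\iota_\delta\eta=\alpha(\delta)\,\eta.
\end{equation}

\begin{lemma}\label{lemma stable}
The module $\bigoplus_pW^p$ is stable under $dx_i\wedge(-)$, under $\frac{df_k}{f_k}\wedge(-)$, and under $\iota_\delta$ for $\delta\in\Der(-\log f)$.
\end{lemma}

\begin{proof}
The first claim is clear, and the third follows from \eqref{eqn contraction} with $\alpha=df/f$. For the second, let $\eta\in W^p$. Lemma \ref{lemma factors}, applied to $\Delta g=dg\wedge\eta$, shows that $\frac{df_k}{f_k}\wedge\eta$ is holomorphic. The form $\frac{df}{f}\wedge\eta$ is holomorphic and killed by $\frac{df}{f}\wedge(-)$, so it lies in $W^{p+1}$. By what we just showed, $\frac{df_k}{f_k}\wedge\frac{df}{f}\wedge\eta$ is holomorphic too. Thus $\frac{df_k}{f_k}\wedge\eta\in W^{p+1}$.
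\end{proof}

Put $K^p=W^p\otimes_\Ox R$ and $\omega=\sum_iy_i\,dx_i-\sum_ks_k\,df_k/f_k$, so that $\omega(\delta)=\ell(\delta)$. By Lemma \ref{lemma stable} we have a complex of finitely generated $R$-modules
\[
K^\bullet:\quad 0\to K^0\xrightarrow{\ \omega\wedge\ }K^1\xrightarrow{\ \omega\wedge\ }\cdots\xrightarrow{\ \omega\wedge\ }K^n\to0.
\]
It has three properties.
\begin{enumerate}[(i)]
\item \emph{$\pd_RK^p\leq p$.} This is tameness, since $R$ is flat over $\Ox$.
\item \emph{$L$ kills every $H^p(K^\bullet)$.} By \eqref{eqn contraction} with $\alpha=\omega$, the map $\iota_\delta$ is a homotopy between multiplication by $\ell(\delta)$ and zero.
\item \emph{$H^n(K^\bullet)\simeq R/L$.} Let $v=dx_1\wedge\dots\wedge dx_n$, so that $K^n=R\,v$. Every element of $\Omega^{n-1}$ is $\iota_\delta v$ for a unique vector field $\delta$, and $\alpha\wedge\iota_\delta v=\alpha(\delta)v$. Taking $\alpha=df/f$ shows that $\iota_\delta v\in W^{n-1}$ exactly when $\delta$ is logarithmic. Taking $\alpha=\omega$ then gives $\omega\wedge K^{n-1}=L\,v$.
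\end{enumerate}

Let $Q$ be a finitely generated $R$-module and $\q$ an associated prime of $Q$. Then $Q_\q$ has depth zero over the regular local ring $R_\q$. The Auslander--Buchsbaum formula \cite[Theorem 1.3.3]{BH}, which reads $\pd Q_\q+\operatorname{depth}Q_\q=\dim R_\q$, gives
\begin{equation}\label{eqn AB}
\hgt\q\leq\pd_RQ.
\end{equation}

\begin{prop}\label{prop torsion}
We have $\pd_RR/L\leq n$, and $f$ is a nonzerodivisor on $R/L$.
\end{prop}

\begin{proof}
Let $Q^p=K^p/(\omega\wedge K^{p-1})$. We show by induction that $\pd Q^p\leq p$ for $0\leq p\leq n$. For $Q^0=K^0$ this is (i). Suppose it holds for some $p<n$.

The kernel of $Q^p\to K^{p+1}$ is $H^p(K^\bullet)$. If this were nonzero, it would have an associated prime $\q$, which contains $L$ by (ii) and is also associated to $Q^p$. Proposition \ref{prop height} and \eqref{eqn AB} would give $n\leq\hgt\q\leq p$, which is false. So
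\[
0\to Q^p\to K^{p+1}\to Q^{p+1}\to0
\]
is exact, and $\pd Q^{p+1}\leq\max\{\pd K^{p+1},\,1+\pd Q^p\}\leq p+1$.

By (iii), $Q^n\simeq R/L$. Hence $\pd R/L\leq n$, and by \eqref{eqn AB} every associated prime of $R/L$ has height at most $n$. By Proposition \ref{prop height} none of them contains $f$.
\end{proof}

\subsection{From symbols to operators}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $P\in\D[S]$ be a nonzero operator killing $F^S$, of total order $m$ and with symbol $\sigma(P)\in R$. Put $\lambda_i=\sum_ks_k(\partial_i\bullet f_k)/f_k$, which is linear in $S$. Then
\[
\partial_i\bullet(gF^S)=(\partial_i\bullet g+\lambda_ig)F^S\qquad\text{for }g\in\Ox[f^{-1},S].
\]
Consequently the part of $(P\bullet F^S)/F^S$ of degree $m$ in $S$ is obtained from $\sigma(P)$ by substituting $\lambda_i$ for $y_i$. This part is zero, so $\sigma(P)$ lies in the ideal of $R[f^{-1}]$ generated by the elements
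\[
y_i-\lambda_i=f^{-1}\ell(f\partial_i).
\]
Thus a power of $f$ multiplies $\sigma(P)$ into $L$. By Proposition \ref{prop torsion}, $\sigma(P)\in L$.

It follows that $m\geq1$ and that $\sigma(P)=\sum_jh_j\,\ell(\delta_j)$, with $\delta_j$ logarithmic and $h_j$ homogeneous of degree $m-1$. Lift each $h_j$ to an operator $H_j$ of total order at most $m-1$. Then $P-\sum_jH_j\psi_F(\delta_j)$ kills $F^S$, and it is zero or has total order less than $m$. Induction on $m$ finishes the proof.
\end{proof}

\begin{remark}\label{remark gr}
The proof shows that $\gr(\ann_{\D[S]}F^S)=L$. It also recovers Theorem 2.23 of \cite{Bath} for tame divisors. Indeed, $L$ is prime because $R/L$ embeds in $(R/L)[f^{-1}]\simeq\Ox[f^{-1},S]$, and $R/L$ is Cohen--Macaulay because $\pd R/L\leq n\leq\hgt L$.
\end{remark}

\begin{cor}\label{cor algebraic}
Let $X$ be a smooth complex variety and let the $f_k$ be regular functions. If $f$ satisfies the hypotheses of Theorem \ref{thm main} on the associated complex manifold, then the conclusion holds for algebraic differential operators and derivations.
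\end{cor}

\begin{proof}
Work at a closed point in \'etale coordinates, and let $R'$ and $L'$ be the algebraic counterparts of $R$ and $L$. The analytic local ring is faithfully flat over the algebraic one, and logarithmic derivations are the syzygies of $\partial_1\bullet f,\dots,\partial_n\bullet f,f$. So $L=L'R$ and $R'/L'$ embeds in $R/L$. Hence $f$ is a nonzerodivisor on $R'/L'$, and the proof of Theorem \ref{thm main} applies unchanged.
\end{proof}

\subsection{Hyperplane arrangements}

For completeness we recall how Theorem 1.3 of \cite{Bath} follows. This deduction is due to Walther \cite{Walther} for $r=1$ and to Bath in general.

\begin{cor}
Let $f=f_1\cdots f_r$ define a central, essential, indecomposable, and tame arrangement in $\mathbb{C}^n$, and let $d_k=\deg f_k$. Then $\V(B_F)$ contains the hyperplane $\{d_1s_1+\dots+d_rs_r+n=0\}$.
\end{cor}

\begin{proof}
Arrangements are strongly Euler-homogeneous, and their logarithmic strata are the open parts of the flats. So Corollary \ref{cor algebraic} applies. Let $D_n$ be the Weyl algebra and let $I$ be the left ideal of $D_n[S]$ generated by $x_1,\dots,x_n$ and $n+\sum_kd_ks_k$.

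The module of logarithmic derivations is graded. Take $\delta=\sum_ic_i\partial_i$ in it, with the $c_i$ homogeneous of degree $e$. Each linear factor $l$ of $f$ divides $\delta\bullet l$, and these factors span the linear forms. If $e=0$, this forces $\delta=0$. If $e=1$, each $l$ is an eigenvector of $\delta$, and two distinct eigenvalues would decompose the arrangement. So $\delta$ is a multiple of $\sum_ix_i\partial_i$, whose image under $\psi_F$ is $\sum_i\partial_ix_i-n-\sum_kd_ks_k\in I$. If $e\geq2$, then $c_i$, $\partial_i\bullet c_i$, and $(\delta\bullet f_k)/f_k$ all vanish at the origin, so again $\psi_F(\delta)\in I$.

Since also $f\in I$, we get $B_F\subseteq I$. Evaluating $S$ at a point of the hyperplane sends $I$ into $\sum_iD_nx_i$, which contains no nonzero constant. So every element of $B_F$ vanishes at that point.
\end{proof}

\section{Injectivity and Surjectivity of $\nabla_A$}

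Let $N=\D[S]F^S$. For $A=(a_1,\dots,a_r)\in\mathbb{C}^r$ put
\[
N_A=N/(s_1-a_1,\dots,s_r-a_r)N.
\]
The rule $P(S)\bullet F^S\mapsto P(S+1)f\bullet F^S$ induces the $\D$-linear map $\nabla_A\colon N_A\to N_{A-1}$, where $A-1=(a_1-1,\dots,a_r-1)$.

\begin{prop}\label{prop cycle}
The $\D$-module $N_A$ is holonomic, and its characteristic cycle does not depend on $A$.
\end{prop}

\begin{proof}
Repeat the proof of Proposition \ref{prop height} with the coefficient rows of $s_1,\dots,s_r$ appended to $M$. The rank at $\z$ is now at least $d+r$, so
\begin{equation}\label{eqn height S}
\hgt\,(L,S)\geq n+r.
\end{equation}
Localize at the graded maximal ideal of $R$, which has height $2n+r$. There $R/L$ has depth at least $n+r$, by Proposition \ref{prop torsion} and the Auslander--Buchsbaum formula, while $R/(L,S)$ has dimension at most $n$. So $R/L$ is Cohen--Macaulay of dimension $n+r$ there, and $s_1,\dots,s_r$ is part of a system of parameters. It is therefore a regular sequence \cite[Theorem 2.1.2]{BH}. Since everything is graded, it is a regular sequence on $R/L$ itself.

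Filter $N$ and its quotients by total order. Then $\gr N=R/L$ by Remark \ref{remark gr}. Suppose $N'$ is such a quotient and $s_k$ is a nonzerodivisor on $\gr N'$. Multiplication by $s_k-a_k$ then raises the order of each nonzero element by exactly one, so
\[
\gr\big(N'/(s_k-a_k)N'\big)=\gr N'/s_k\gr N'.
\]
Applying this $r$ times gives $\gr N_A=R/(L,S)$. Each $s_k$ acts on $N_A$ as a scalar, so this filtration is the good filtration of the cyclic $\D$-module $N_A$ by order. Its graded module does not depend on $A$, and by \eqref{eqn height S} it has codimension at least $n$ over $\Ox[Y]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm nabla}]
The characteristic cycle is additive on exact sequences of holonomic modules, and it vanishes only for the zero module \cite[\S2.2 and \S4.1]{HTT}. By Proposition \ref{prop cycle}, the kernel and cokernel of $\nabla_A$ have the same characteristic cycle. So one of them vanishes exactly when the other does.
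\end{proof}

\begin{thebibliography}{99}

\bibitem{Bath}
D. Bath, \emph{Bernstein--Sato varieties and annihilation of powers}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1907.05301.

\bibitem{BathZeroes}
D. Bath, \emph{Combinatorially determined zeroes of Bernstein--Sato ideals for tame and free arrangements}, arXiv:1909.00547.

\bibitem{BathNote}
D. Bath, \emph{A note on Bernstein--Sato varieties for tame divisors and arrangements}, arXiv:2008.07447.

\bibitem{BathC3}
D. Bath, \emph{Bernstein--Sato polynomials of locally quasi-homogeneous divisors in $\mathbb{C}^3$}, arXiv:2402.08342.

\bibitem{BathSaito}
D. Bath and M. Saito, \emph{Twisted logarithmic complexes of positively weighted homogeneous divisors}, J. Algebraic Geom. \textbf{34} (2025), 447--487.

\bibitem{BH}
W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{BVWZ}
N. Budur, R. van der Veer, L. Wu, and P. Zhou, \emph{Zero loci of Bernstein--Sato ideals}, Invent. Math. \textbf{225} (2021); arXiv:1907.04010.

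\bibitem{CN}
F. J. Calder\'on-Moreno and L. Narv\'aez-Macarro, \emph{On the logarithmic comparison theorem for integrable logarithmic connections}, Proc. Lond. Math. Soc. \textbf{98} (2009); arXiv:math/0603003.

\bibitem{CDFV}
D. Cohen, G. Denham, M. Falk, and A. Varchenko, \emph{Critical points and resonance of hyperplane arrangements}, Canad. J. Math. \textbf{63} (2011); arXiv:0907.0896.

\bibitem{dV}
A. del Valle Rodr\'iguez, \emph{On strong Euler-homogeneity and Saito-holonomicity for complex hypersurfaces. Applications to a conjecture on free divisors}, arXiv:2504.21829.

\bibitem{HSV}
J. Herzog, A. Simis, and W. V. Vasconcelos, \emph{Approximation complexes of blowing-up rings}, J. Algebra \textbf{74} (1982), 466--493.

\bibitem{HTT}
R. Hotta, K. Takeuchi, and T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem{HR}
C. Huneke and M. E. Rossi, \emph{The dimension and components of symmetric algebras}, J. Algebra \textbf{98} (1986), 200--210.

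\bibitem{Maisonobe}
Ph. Maisonobe, \emph{L'id\'eal de Bernstein d'un arrangement libre d'hyperplans lin\'eaires}, preprint, 2016.

\bibitem{PS}
C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem{Saito}
K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem{ST}
L. Solomon and H. Terao, \emph{A formula for the characteristic polynomial of an arrangement}, Adv. Math. \textbf{64} (1987), 305--325.

\bibitem{Walther}
U. Walther, \emph{The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$}, Invent. Math. \textbf{207} (2017); arXiv:1504.07164.

\end{thebibliography}

\end{document}
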